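\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{On the Beckman--Quarles theorem for maps\\ into spaces of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study arbitrary maps $\R^n\to\R^m$ that take points at distance $1$ to points at distance $1$.

We show that for $n\ge3$ every such map is an isometric embedding if $m\le n(n+1)/2$, and also if $m\le 2^{\lfloor (n-1)/2\rfloor}-3$. Hence the least $m$ that admits a non-isometric map grows exponentially with $n$.

Some further questions are listed at the end.
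\end{abstract}

\noindent{\bf Keywords:} Beckman--Quarles theorem, Aleksandrov--Rassias problem, unit distance graphs.

\section{Introduction}

Call two points at distance $1$ a \emph{unit pair}. A map $f\colon\R^n\to\R^m$ \emph{preserves unit distance} if it takes unit pairs to unit pairs. It need not be injective, continuous or measurable. The following theorem is classical~\cite{BQ}.

\begin{theorem}[Beckman, Quarles]\label{ThBQ}
For $n\ge2$, every map $\R^n\to\R^n$ that preserves unit distance is an isometry.
\end{theorem}

The statement fails when the target is large. Color $\R^n$ in $k$ colors with no monochromatic unit pair, and send the color classes to the vertices of a regular unit simplex in $\R^{k-1}$. This map preserves unit distance. So there is a least number $m=m_0(n)$ for which some non-isometric map $\R^n\to\R^m$ preserves unit distance, and
\begin{equation}\label{old}
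n+1\le m_0(n)\le\chi(\R^n)-1,
\end{equation}
where $\chi$ is the chromatic number. The problem of deciding which pairs of dimensions force an isometry goes back to A.~D.~Aleksandrov~\cite{Al} and Th.~M.~Rassias~\cite{Ra}. Its first case is the following.

\begin{question}
Is every map $\R^n\to\R^{n+1}$ that preserves unit distance an isometric embedding?
\end{question}

The left side of~\eqref{old} is linear and the right side is exponential, which leads to the main question.

\begin{question}
How fast does $m_0(n)$ grow?
\end{question}

We answer Question 1 affirmatively for all $n\ge3$, and we show that $m_0(n)$ grows exponentially (Theorem~\ref{ThMain}). The case $n=2$ is not treated here.

\section{On unit distance maps and colorings}

\subsection{Known bounds}

The simplex construction for the plane is due to B.~V.~Dekster~\cite{De}. It prompted the study of additional hypotheses that force an isometry for every $m$, chiefly the preservation of a second distance; see W.~Benz and H.~Berens~\cite{BB}, V.~Alexandrov~\cite{VA} and the survey~\cite{TX}. For one distance we know of no published lower bound on $m_0(n)$ better than~\eqref{old}. Lower bounds for chromatic numbers do not supply one: the existence of a map gives $\chi(\R^n)\le\chi(\R^m)$, which holds anyway for $m\ge n$.

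On the other side, D.~Coulson~\cite{Co} proved that $\chi(\R^3)\le15$, and J.~Davies~\cite{Da} recently proved that $\chi(\R^n)\le(3\sqrt3/2+o(1))^n$.

\subsection{Thin layers}

Our starting point is the work of A.~Ya.~Kanel-Belov, V.~A.~Voronov and D.~D.~Cherkashin~\cite{KVC} on the layers $\R^2\times[0,\varepsilon]^k$. Their idea is that an arbitrarily small freedom of movement forces new colors. A dimension argument gives a point at which many colors accumulate (\cite[Lemma~1 and Theorem~10]{KVC}). The freedom allows one to exclude all these colors from a sphere of common neighbors, and that sphere needs further colors. With G.~A.~Strukov they iterated this step for three-dimensional layers~\cite{CKSV}. A continuum along which colors meet can provide the same freedom; see G.~Sokolov and V.~A.~Voronov~\cite{SV}.

A map that preserves the single distance $1$ has no visible freedom of this kind. We show that every non-isometric map has it in a hidden form, with vectors in place of colors and rank in place of the number of colors.

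\subsection{Passing to measurable objects}

Let $E\subset\C$ be the additive group of algebraic numbers with the discrete topology, and let $E_1=\{z\in E:|z|=1\}$. The group $E_1$ acts by rotations on $E$ and on its compact dual $\widehat E$. Call a character \emph{continuous} if it has the form $z\mapsto e^{i\xi\cdot z}$ with $\xi\in\R^2$. We rely on the following theorem from the preprint in which OpenAI proved that $\chi(\R^2)\ge6$~\cite[Theorem~2.3]{OA}. All other facts used in the proof of Theorem~\ref{ThMain} are classical.

\begin{theorem}[OpenAI]\label{ThOA}
An $E_1$-invariant Borel probability measure on $\widehat E$ that gives measure zero to the set of continuous characters is the Haar measure.
\end{theorem}

In~\cite{OA} this theorem turns arbitrary colorings of the plane into measurable ones that are proper almost everywhere. M.~Koshelev, A.~Kupavskii and V.~Voronov~\cite{KKV} applied it to colorings of $\R^3$. The proof of Proposition~\ref{PropMeas} below adapts their common scheme to maps.

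\section{Main results}

Throughout, $n\ge3$. We write $S(x)$ for the unit sphere with center $x$, and $\sigma$ for the uniform probability measure on $S^{n-1}$. The words ``almost every unit pair $(x,x+u)$'' refer to the measure $dx\,d\sigma(u)$, which is symmetric in the two points.

\subsection{Maps into spaces of higher dimension}

\begin{theorem}\label{ThMain}
Let $n\ge3$ and
$$m\le\max\left\{\frac{n(n+1)}2,\ 2^{\lfloor (n-1)/2\rfloor}-3\right\}.$$
Then every map $\R^n\to\R^m$ that preserves unit distance is an isometric embedding.
\end{theorem}

Together with the upper bounds quoted above, this gives

\begin{corr}
$7\le m_0(3)\le14$, and
$$\left(\sqrt2+o(1)\right)^n\le m_0(n)\le\left(\tfrac{3\sqrt3}2+o(1)\right)^n.$$
\end{corr}

The first step is to replace $f$ by a measurable map. Two points at distance at most $2$ have a common neighbor, so
\begin{equation}\label{two}
|x-y|\le2\quad\Longrightarrow\quad|f(x)-f(y)|\le2.
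\end{equation}
In particular, $f$ is bounded on bounded sets. Let $C(x)$ be the compact set of all $a\in\R^m$ such that $(x,a)$ lies in the closure of the graph of $f$.

\begin{prop}\label{PropMeas}
Let $f\colon\R^n\to\R^m$ preserve unit distance. There is a measurable map $f_*\colon\R^n\to\R^m$ such that $f_*(x)\in C(x)$ for almost every $x$, and $|f_*(x)-f_*(y)|=1$ for almost every unit pair.
\end{prop}

\subsection{Linear colorings}

Call a function on a manifold \emph{tame} if the manifold is, up to a null set, a countable union of measurable sets on each of which the function agrees with a $C^1$ function. Two $C^1$ functions that agree on a set have equal derivatives almost everywhere on it. So a tame function has a well-defined derivative almost everywhere, and the product and chain rules hold. A function of the Sobolev class $H^1_{\rm loc}$ is tame, and this derivative is its weak derivative~\cite[Chapter~6]{EG}. A tame function with zero derivative is \emph{stationary}. The word ``piecewise'' will always refer to countably many measurable pieces.

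\begin{definition}
A \emph{linear coloring} of $\R^n$ of dimension $N$ is a pair of measurable maps $v,w\colon\R^n\to\R^N$ such that $v$ is stationary, $v(x)\cdot w(x)\ne0$ for almost every $x$, and $v(x)\cdot w(y)=0$ for almost every unit pair.
\end{definition}

A measurable proper coloring $c$ in $N$ colors gives the example $v(x)=w(x)=e_{c(x)}$. The two conditions on inner products are those of Haemers' rank bound~\cite{Ha}. Taken alone, they can be met with $N=n+2$, because the kernel $1-|x-y|^2$ has this rank. Stationarity is what provides the freedom of movement.

Theorem~\ref{ThMain} is an immediate consequence of the next three theorems.

\begin{theorem}\label{ThRed}
If a non-isometric map $\R^n\to\R^m$ preserves unit distance, then $\R^n$ has a linear coloring of dimension $m+2$.
\end{theorem}

\begin{theorem}\label{ThQuad}
A linear coloring of $\R^n$ has dimension $N\ge n(n+1)/2+3$.
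\end{theorem}

\begin{theorem}\label{ThExp}
A linear coloring of $\R^n$ has dimension
$$N\ \ge\ \beta_n:=\prod_{\substack{1\le l<n/2\\ l\ \mathrm{odd}}}\frac{n-l}{l}\ \ge\ 2^{\lfloor (n-1)/2\rfloor}.$$
\end{theorem}

\subsection{Formal solutions}

The proof of Theorem~\ref{ThRed} uses an algebraic fact that may be useful elsewhere. Let $B$ be a nondegenerate symmetric bilinear form on $\R^N$, and let $\R(z)$ be the field of rational functions on $\R^n$. Two subspaces $\alpha,\alpha'\subset\R(z)^N$ are \emph{adjacent} if $B(a(x),b(y))=0$ for all polynomial vectors $a\in\alpha$, $b\in\alpha'$ and all unit pairs $(x,y)$.

Let $F$ be a vector of $N$ formal power series centered at a point of $\R^n$. Its \emph{hull} is the space of all $a\in\R(z)^N$ such that $p\cdot a=0$ for every polynomial vector $p$ with $p\cdot F=0$. Write $F=\sum c_ia_i$, where $a_i\in\R(z)^N$ and the series $c_i$ are linearly independent over $\R(z)$. Then the hull is the span of the $a_i$.

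\begin{lemma}\label{LemFormal}
Let $(x_0,y_0)$ be a unit pair, $F\in\R[[x-x_0]]^N$ and $G\in\R[[y-y_0]]^N$. Suppose that $B(F(x),G(y))=0$ as a formal series on the manifold of unit pairs. Then the hulls of $F$ and $G$ are adjacent.
\end{lemma}

\section{Proofs}

We first describe a construction needed for both Theorem~\ref{ThRed} and Theorem~\ref{ThQuad}. Relations between measurable objects are understood almost everywhere.

\begin{definition}
Let $G$ be a measurable field of subspaces $G(x)\subset\R^N$, $x\in\R^n$. Let $G^\circ(x)$ be the space of vectors orthogonal to $G(y)$ for almost every $y\in S(x)$. Fields of the form $G^\circ$, for any $N$, are \emph{kernel fields}.
\end{definition}

The operation reverses inclusions, and $G\subset G^{\circ\circ}$. Hence $G^{\circ\circ\circ}=G^\circ$. If $\Pi_G$ is the orthogonal projection onto $G$, then $G^\circ=\ker M$ for the matrix function $M=\sigma*\Pi_G$. Since $\widehat\sigma(\xi)=O(|\xi|^{-(n-1)/2})$, convolution with $\sigma$ raises Sobolev regularity by $(n-1)/2\ge1$. Thus $M$ is bounded and lies in $H^1_{\rm loc}$.

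Every subspace projects isomorphically onto some coordinate subspace. Call these coordinates \emph{distinguished}, and call the preimages of the coordinate vectors a \emph{standard basis}. For a field of subspaces we make this choice piecewise, and extend each basis vector by zero outside its piece. The distinguished coordinates of a standard basis vector are constant. Therefore
\begin{equation}\label{std}
\text{a derivative of a standard basis vector that lies in the subspace is zero.}
\end{equation}

\begin{lemma}\label{LemKer}
{\rm(a)} The entries of standard bases of kernel fields are tame. Their partial derivatives are again such entries, and $\partial_i\partial_k=\partial_k\partial_i$ on them.

{\rm(b)} If $G$ is spanned by countably many stationary vector functions, then the standard bases of $G^\circ$ are stationary.
\end{lemma}

\begin{proof}
Let $F$ run over a standard basis of $W=G^\circ$. By Cramer's rule $F$ is piecewise a rational function of $M$, so it is tame. Suppose that $G$ is spanned by tame vector functions $H$. Differentiating $F(x)\cdot H(x+u)=0$ in $x_i$, we get
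\begin{equation}\label{diff}
\partial_iF(x)\cdot H(y)+F(x)\cdot\partial_iH(y)=0
\end{equation}
for almost every unit pair. If all $H$ are stationary, then $\partial_iF\in W$, and (b) follows from~\eqref{std}.

For (a), replace $G$ by $W^\circ$. This does not change $W$, and now $G$ has a tame basis $H$. Let $G_1\subset\R^{2N}$ be spanned by the vectors $(\partial_iH,H)$ and $(H,0)$. By~\eqref{diff}, $G_1^\circ$ contains the vectors $(F,\partial_iF)$ and $(0,F)$. They span it. Indeed, if $(p,q)\in G_1^\circ$, then $p\in W$; after subtracting a combination of the $(F,\partial_iF)$ we have $p=0$, and then $q\in W$. These vectors form a standard basis of $G_1^\circ$, which proves the claim about derivatives.

Finally, put $u=y-x$. The vector fields $\partial_{x_i}+\partial_{y_i}$ and $u_j\partial_{x_k}-u_k\partial_{x_j}$ are tangent to the manifold of unit pairs. Apply them to $F(x)\cdot H(y)=0$ in both orders and subtract. The result is
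$$u_jc_{ik}=u_kc_{ij},\qquad\text{where }c_{ik}=(\partial_i\partial_kF-\partial_k\partial_iF)(x)\cdot H(y).$$
So the skew-symmetric matrix $(c_{ik})$ has rank at most $1$, and hence is zero. Thus $\partial_i\partial_kF-\partial_k\partial_iF$ lies in $W$. Its distinguished coordinates vanish, so it is zero.
\end{proof}

\subsection{Proof of Proposition~\ref{PropMeas}}

Averaging over distant translates, as is done for colorings, would lose the connection with the graph of $f$. We therefore use an infinite invariant measure that remembers position.

\medskip\noindent{\bf(i).} {\it An invariant measure.}
Write $\R^n=\C\times\R^{n-2}$. Let $\mathcal G$ be the group of orientation-preserving motions of $\C$, acting on the first factor. By the M.~Riesz extension theorem, the Haar integral on $C_c(\mathcal G)$ extends to a positive linear functional on all bounded functions with relatively compact support. The group $\mathcal G$ is solvable, so it is amenable as a discrete group. Averaging the right translates of the extension by an invariant mean, we obtain a right-invariant extension $I$.

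Put $\Lambda=E\times\Q^{n-2}$ and $\iota(g)=(g,f\circ g|_\Lambda)\in\mathcal G\times(\R^m)^\Lambda$. Let $X$ be the closure of $\iota(\mathcal G)$. By~\eqref{two} the projection $X\to\mathcal G$ is proper. So $a\mapsto I(a\circ\iota)$, $a\in C_c(X)$, defines a Radon measure $\lambda$ on $X$ that projects to Haar measure. It is invariant under the action $(g,\varphi)\gamma=(g\gamma,\varphi\circ\gamma)$ of $E\rtimes E_1$. For every $(g,\varphi)\in X$, the map $\varphi$ preserves unit distance on $\Lambda$, and $\varphi(p)\in C(gp)$ for $p\in\Lambda$.

\medskip\noindent{\bf(ii).} {\it The continuous part.}
Let $T_z$, $z\in E$, be the translation operators on $L^2(\lambda)$. Let $\mathcal H$ be the closed subspace of all $a$ with $\|T_za-a\|\to0$ as $|z|\to0$. It is invariant under $E\rtimes E_1$ and complex conjugation, and it contains $L^2(\mathcal G)$. Its real part is closed under $a\mapsto|a|$ and $a\mapsto\min(a,1)$. Hence $\mathcal H=L^2(\mathcal F)$ for a $\sigma$-algebra $\mathcal F$ with respect to which $g$ is measurable. The orthogonal projection $P$ onto $\mathcal H$ is the conditional expectation, and it commutes with $E\rtimes E_1$.

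The spectral subspace of the continuous characters lies in $\mathcal H$, by dominated convergence. So if $c\perp\mathcal H$ is fixed by $E_1$, its spectral measure is a multiple of Haar measure by Theorem~\ref{ThOA}, and $\langle c,T_zc\rangle=0$ for $z\ne0$. By polarization, for all $a,b$ fixed by $E_1$,
\begin{equation}\label{proj}
\langle a,T_zb\rangle=\langle Pa,T_zPb\rangle\qquad(z\in E,\ z\ne0).
\end{equation}

\medskip\noindent{\bf(iii).} {\it Measurable maps on parallel planes.}
For $t\in\Q^{n-2}$, the conditional law of $\varphi(0,t)$ given $\mathcal F$ is supported in $C(g(0,t))$. Let $\xi_t$ be the lexicographically least point of its support. Let $s\in\Q^{n-2}$ and $z\in E\setminus\{0\}$ satisfy $|z|^2+|t-s|^2=1$. Take two rational open balls $O,O'\subset\R^m$ with no unit pair between them, a function $0\le\psi\in C_c(\C)$, and
$$a=\psi(g0)\,1_O(\varphi(0,t)),\qquad b=\psi(g0)\,1_{O'}(\varphi(0,s)).$$
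These functions are fixed by $E_1$, and $a\,T_zb=0$. By~\eqref{proj} and positivity, $Pa\cdot T_zPb=0$. Varying $O$, $O'$ and $\psi$, we obtain $|\xi_t-T_z\xi_s|=1$ almost everywhere.

Since $\xi_t$ is locally bounded and $\mathcal F$-measurable, $z\mapsto T_z\xi_t$ extends to a continuous map $\C\to L^2_{\rm loc}(\lambda)$. Choose a jointly measurable version $\xi_t(z,\omega)$, $\omega\in X$. The relations just obtained pass to the limit, as does $\xi_t(z,\omega)\in C(g(z,t))$. By Fubini's theorem we can fix $\omega=(g,\varphi)$ so that the maps $f_t(z)=\xi_t(g^{-1}z,\omega)$ have two properties. First, $f_t(z)\in C(z,t)$ for almost every $z$. Second, for all rational $t,s$ with $|t-s|<1$,
\begin{equation}\label{planes}
|f_t(z)-f_s(z')|=1\quad\text{for almost every pair with }|z-z'|^2=1-|t-s|^2.
\end{equation}

\medskip\noindent{\bf(iv).} {\it A measurable map on $\R^n$.}
Put $f^k(z,t)=f_{\lfloor kt\rfloor/k}(z)$. These maps are locally uniformly bounded, so a subsequence generates a Young measure. That is, there are probability measures $\mu_x$ on $\R^m$ such that $\phi(f^k(x))\to\int\phi\,d\mu_x$ weakly in $L^2_{\rm loc}$ for every continuous $\phi$. The graph of $C$ is closed, so $\mu_x$ is supported in $C(x)$.

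Take continuous $\phi,\phi'\ge0$ with no unit pair between their supports, and $0\le\psi\in C_c(\R^n)$. Put $a_k=\psi\,\phi(f^k)$ and $b_k=\psi\,\phi'(f^k)$. Let $\sigma_\rho$ be the uniform measure on the circle of radius $\rho$ in $\C$, and let $\pi$ be the law of the last $n-2$ coordinates under $\sigma$. Then
$$\langle a_k,\sigma*b_k\rangle=\iint\big\langle a_k(\cdot,t),\ \sigma_{\sqrt{1-|h|^2}}*b_k(\cdot,t+h)\big\rangle\,dt\,d\pi(h).$$
Fix $t$ and $h$ with $|h|<1$. By~\eqref{planes}, the integrand becomes zero after a change of the radius that tends to $0$ as $k\to\infty$. Convolution with $\sigma_\rho$ is continuous in $\rho>0$ in the operator norm on $L^2(\C)$, because $\widehat{\sigma_1}$ is continuous and vanishes at infinity. So $\langle a_k,\sigma*b_k\rangle\to0$ by bounded convergence.

Convolution with $\sigma$ is compact on $L^2$ functions supported in a fixed ball. Hence the weak limits $a,b$ satisfy $\langle a,\sigma*b\rangle=0$. Varying $\phi,\phi',\psi$ over countable families, we see that for almost every unit pair $(x,y)$, all points of $\operatorname{supp}\mu_x$ are at distance $1$ from all points of $\operatorname{supp}\mu_y$. Let $f_*(x)$ be the lexicographically least point of $\operatorname{supp}\mu_x$. \qed

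\subsection{Proof of Lemma~\ref{LemFormal}}

Deriving rationality from the jets at one point of an incidence relation is a device of Khovanskii and Timorin; see~\cite{Ti}. Step (iii) is a formal version of Hurwitz's theorem on separately rational functions.

Use analytic coordinates $(x,\theta)$ on the manifold of unit pairs, where $y=x+u(\theta)$, the parameter $\theta$ lies in a small ball, and $u(0)=y_0-x_0$. Let $\Omega$ and $L$ be the fraction fields of $\R[[x-x_0,\theta]]$ and $\R[[x-x_0]]$. Let $J\subset\Omega^N$ be spanned by $G$ and its $\theta$-derivatives of all orders. Let $h$ be an entry of a standard basis of $J$. We shall show that $h\in\R(x)$.

\medskip\noindent{\bf(i).} {\it We have $h\in L$. Also $h=p/q$, where $p,q$ are polynomials in $x$ with coefficients in $\R[[y-y_0]]$.}

The space $J$ is stable under $\partial_\theta$, so $\partial_\theta h=0$ by~\eqref{std}. If $h=a/b$ with power series $a,b$, then $\partial_\theta^\gamma a=h\,\partial_\theta^\gamma b$ for all $\gamma$. Choose $\gamma$ with $\partial_\theta^\gamma b|_{\theta=0}\ne0$. This gives $h\in L[[\theta]]$, and so $h\in L$.

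The vector fields $(y_j-x_j)\partial_{y_k}-(y_k-x_k)\partial_{y_j}$ span the same module as the $\partial_\theta$. So $J$ is also spanned by the iterated derivatives of $G$ along these fields, which are polynomials in $x$ over $\R[[y-y_0]]$. Cramer's rule gives the second claim. Let $k$ bound the degrees of $p$ and $q$.

\medskip\noindent{\bf(ii).} {\it The series $h$ is rational along isotropic lines.}

Call $\nu\in\C^n$ isotropic if $\sum\nu_i^2=0$. For $\nu\in\C^n$ consider the $2k+2$ series in $t$
$$t^j,\qquad t^jh(x+t\nu)\qquad(0\le j\le k),$$
and let $\Delta(\nu)$ be the determinant of their first $2k+2$ coefficients. It is a polynomial in $\nu$ over $L$.

Let $\nu(\theta)$ be an analytic family of isotropic vectors with $\nu(\theta)\cdot u(\theta)=0$. The substitution $(x,y)\mapsto(x+t\nu(\theta),y)$ preserves the equation $\sum(x_i-y_i)^2=1$. Hence
$$q(x+t\nu(\theta),y)\,h(x+t\nu(\theta))=p(x+t\nu(\theta),y).$$
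This is a nontrivial linear relation between the series above, so $\Delta(\nu(\theta))=0$.

Clear denominators in $\Delta$ and expand it in powers of $x-x_0$. The coefficients are real polynomials in $\nu$ that vanish on all such families. Every isotropic vector orthogonal to some $u(\theta)$ belongs to such a family, obtained by rotating it. Since $n\ge3$, these vectors fill an open piece of the isotropic cone, and the cone is irreducible. So $\Delta(\nu)=0$ for every isotropic $\nu$.

Choose affine coordinates $s_1,\dots,s_n$ on $\C^n$, centered at $x_0$, with isotropic coordinate directions. Work in the fraction field of $\C[[s]]$, and let $C_i$ be the kernel of $\partial/\partial s_i$. For the $i$-th direction $\nu$, the determinant $\Delta(\nu)$ is a nonzero constant times the Wronskian of the elements $s_i^j$, $s_i^jh$ $(0\le j\le k)$. Thus they are linearly dependent over $C_i$, which means that $h\in C_i(s_i)$.

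\medskip\noindent{\bf(iii).} {\it The field $\mathcal K=\bigcap_iC_i(s_i)$ equals $\C(s_1,\dots,s_n)$.}

This field contains all $s_j$ and is closed under all partial derivatives. Write a nonzero $g\in\mathcal K$ as a reduced fraction over $C_1[s_1]$, with a monic denominator of degree $d$ and a numerator of degree $e$. Its coefficients express $s_1^dg$ through the elements $s_1^jg$ $(j<d)$ and $s_1^j$ $(j\le e)$, which are linearly independent over $C_1$. So the coefficients are quotients of Wronskians of these elements. Hence they lie in $\mathcal K\cap C_1$, and also in every other $C_i$ that contains $g$. Apply the same argument to the coefficients with $s_2$, and so on. After $n$ steps the coefficients lie in $\bigcap C_i=\C$.

\medskip
Thus $J$ has a basis in $\R(x)^N$. Differentiating $B(F,G)=0$ in $\theta$ gives $B(F,J)=0$. By the definition of the hull, $B(a,J)=0$ for every polynomial vector $a$ in the hull of $F$. In particular, $B(a(x),G(y))=0$ formally. Now apply the same argument to $a$ and $G$, with $x$ and $y$ exchanged. It gives $B(a(x),b(y))=0$ formally for every polynomial vector $b$ in the hull of $G$. The manifold of unit pairs is connected and analytic, so this holds on all unit pairs. \qed

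\subsection{Proof of Theorem~\ref{ThRed}}

Let $f\colon\R^n\to\R^m$ preserve unit distance, and put $N=m+2$. The \emph{lift} of $a\in\R^m$ is $\hat a=(1,a,|a|^2)\in\R^N$. The form
$$B\big((s,a,t),(s',a',t')\big)=ss'+2a\cdot a'-st'-s't$$
has signature $(m+1,1)$, and $B(\hat a,\hat b)=1-|a-b|^2$. We use the letter $B$ for its matrix as well.

\medskip\noindent{\bf(i).} {\it Construction of a map with Taylor series almost everywhere.}

For a field $G$ put $G^*=(BG)^\circ$. This is the same operation as before, with orthogonality defined by $B$. Take $f_*$ from Proposition~\ref{PropMeas}, and let $G(x)$ be the line spanned by the lift of $f_*(x)$. Then $G\subset G^*$. So the kernel field $W=G^{**}$ satisfies
$$G\subset W\subset G^*=W^*.$$

By semialgebraic choice, select a point $h(x)\in\R^m$ whose lift $F(x)$ lies in $W(x)$, as a semialgebraic function of a standard basis of $W(x)$. A semialgebraic function is smooth on the strata of a finite stratification, so it agrees piecewise with smooth functions. By Lemma~\ref{LemKer}(a) and the chain rule, $F$ has tame partial derivatives of all orders, and they commute.

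So at almost every $x$ we have formal Taylor series $h_x$ and $F_x=(1,h_x,|h_x|^2)$. Let $\alpha_x$ be the hull of $F_x$. The function $B(F(x),F(y))$ vanishes on almost every unit pair, and hence so do all its derivatives along the manifold of unit pairs. By Lemma~\ref{LemFormal},
\begin{equation}\label{adj}
\alpha_x\text{ and }\alpha_y\text{ are adjacent for almost every unit pair }(x,y).
\end{equation}

\medskip\noindent{\bf(ii).} {\it If $\alpha_x$ is adjacent to itself, then $h_x$ is an affine isometric embedding.}

Take a polynomial basis $a_1,\dots,a_r$ of $\alpha_x$. Choose $e\in\R^n$ at which the top homogeneous part of $a_1\wedge\dots\wedge a_r$ is nonzero, and a unit vector $u$. The spans of the $a_i(te)$ and of the $a_i(te+u)$ are $B$-orthogonal. As $t\to\infty$ they tend to the same $r$-dimensional subspace, so $B$ vanishes on it. The signature forces $r=1$.

Thus $F_x$ is proportional to a rational vector, and $g=h_x$ is a rational map. By self-adjacency it preserves unit distance wherever it is defined. Restrict $g$ to a line not contained in its polar set, with arc length parameter $s$. Since $|g(s+1)-g(s)|=1$, we have
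$$g(s)=sb+c+O(1/s),\qquad|b|=1.$$
Because $g$ is rational, $b$ and $c$ are the same for $s\to+\infty$ and $s\to-\infty$. For generic $s$ and integers $k\to\infty$, the triangle inequality gives
$$2k+o(1)=|g(s+k)-g(s-k)|\le2(k-1)+|g(s+1)-g(s-1)|.$$
So $g(s)$ is the midpoint of $g(s-1)$ and $g(s+1)$. The remainder $O(1/s)$ therefore has zero second difference, and hence is zero. Thus $g$ is isometric on each of these lines, which proves (ii).

\medskip\noindent{\bf(iii).} {\it If $\alpha_x$ is adjacent to itself on a set of positive measure, then $f$ is an isometric embedding.}

Put $c(x)=h_x$ if this series is an affine isometric embedding, and $c(x)=0$ otherwise. Suppose that $c(x)=g\ne0$ and that $\alpha_y$ is adjacent to $\alpha_x$. The vector $F_y$ is a combination of vectors of $\alpha_y$. So for a unit vector $u$ we have $|h_y(z)-g(z\pm u)|^2=1$ as series in $z-y$. Adding the two equations gives $|h_y-g|^2=0$, that is, $c(y)=g$.

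By~\eqref{adj}, $c(x)=c(y)$ for almost every unit pair. The translations that preserve $c$ almost everywhere form a closed subgroup of $\R^n$. It contains almost all unit vectors, so $c$ is constant. Hence $h=g$ almost everywhere for a single isometric embedding $g$.

Since $G\subset W^*$, the point $f_*(x)$ is at distance $1$ from almost all of the sphere $g(S(x))$. So $f_*(x)=g(x)$. Therefore the closure of the graph of $f$ contains the graph of $g$. Now fix any $x$. Passing to limits in~\eqref{two}, we get $|f(x)-g(y)|\le2$ for $|x-y|<2$, and then for $|x-y|=2$. Taking $y=x\pm2u$ gives $f(x)=g(x)$.

\medskip\noindent{\bf(iv).} {\it For each $k$, the space of polynomial vectors of degree at most $k$ in $\alpha_x$ has a stationary standard basis.}

Here polynomials are identified with their coefficient vectors. Let $R_j(x)$ be the space of polynomial vectors $p=\sum p_\kappa z^\kappa$ of degree at most $j$ with $p\cdot F_x=0$. It is defined by the equations
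$$\sum_\kappa p_\kappa\cdot\partial^\gamma(x^\kappa F)(x)=0\qquad\text{for all }\gamma.$$
Piecewise, finitely many of them suffice, so a standard basis vector $p(x)$ of $R_j(x)$ is tame. Differentiate the equation with index $\gamma$ in $x_i$, and subtract the equation with index $\gamma+e_i$. This shows that $\partial_ip\in R_j$, so $p$ is stationary by~\eqref{std}.

The space in (iv) is defined by the identities $p\cdot a=0$, where $p$ runs over these bases. Piecewise, it is cut out by finitely many linear equations with stationary coefficients. Cramer's rule proves (iv).

\medskip
Now let $f$ be non-isometric. By (iii), almost no $\alpha_x$ is adjacent to itself. From the countably many basis vectors in (iv), choose piecewise $a_x,b_x\in\alpha_x$ such that $B(a_x(z),b_x(z'))$ does not vanish identically on unit pairs $(z,z')$. It is then nonzero for almost every unit pair $(z,z')$. By Fubini's theorem one pair $(z,z')$ serves for almost every $x$. Put
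$$v(x)=a_x(z),\qquad w(x)=B\,b_x(z').$$
By (iv) and~\eqref{adj}, this is a linear coloring. \qed

\subsection{Proof of Theorem~\ref{ThQuad}}

We first make the coloring locally constant on a dense open set. Then we descend through spheres of common neighbors, as in~\cite{KVC,CKSV}.

\medskip\noindent{\bf(i).} {\it We may assume that $v,w$ are defined and locally constant on a dense open set $D$, that $v\cdot w\ne0$ on $D$, and that $v(x)\cdot w(y)=0$ for every unit pair in $D$.}

Let $W=(\R v)^\circ=\ker M$. It contains $w$, and its standard bases are stationary by Lemma~\ref{LemKer}(b). For a rational ball $O$, let $d$ be the essential maximum of the rank of $M$ on $O$. Let $\psi_O$ be a smooth function, positive on $O$ and zero elsewhere. Writing $e_j(M)$ for the elementary symmetric functions of the eigenvalues, put
$$A_O=\psi_O\sum_{j=0}^d(-1)^je_{d-j}(M)M^j=\psi_O\,e_d(M)\,\Pi_W.$$
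The first expression shows that $A_O\in H^1$. The sum of all $A_O$ with sufficiently small positive coefficients is a positive semidefinite matrix function $A\in H^1$. The set $D_0=\{A\ne0\}$ has positive measure in every ball, and the range of $A$ on $D_0$ is $W$.

The function $\sigma*A$ lies in $H^{(n+1)/2}$, so it has a continuous representative. Its kernel $V$ is the kernel field of the field equal to $W$ on $D_0$ and to $0$ elsewhere. So $V$ contains $v$, and $\Pi_V$ is stationary. On the dense open set $D_1$ where the rank of $\sigma*A$ is locally constant, $\Pi_V$ is locally a smooth function of $\sigma*A$. There it lies in $H^1_{\rm loc}$ and has zero derivative, so it is locally constant.

Let $V'(x)$ be the span of all $V(y)$ with $y\in S(x)\cap D_1$. We have $V'(x')\supset V'(x)$ for $x'$ near $x$, so $V'$ is locally constant on a dense open set $D_2$. For almost every $x\in D_0$,
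$$v(x)\in V(x),\qquad w(x)\perp V'(x),\qquad v(x)\cdot w(x)\ne0.$$
Choose such a point in each component of $D=D_1\cap D_2$, and give the whole component its values of $v$ and $w$.

\medskip\noindent{\bf(ii).} {\it Excluding a subspace.}

For a subspace $U\subset\R^N$, let $D_U=\{x\in D:w(x)\perp U\}$, and let $X_U$ be the closure of $D_U$. For $y\in X_U$ consider the span of $U$ and of the vectors $v(x)$, where $x\in D_U$ and $|x-y|<\varepsilon$. It is the same for all small $\varepsilon$; denote it by $\Theta_U(y)$. Since $v\cdot w\ne0$, we have $\dim\Theta_U>\dim U$. Also $\Theta_U(y')\subset\Theta_U(y)$ for $y'$ near $y$. Translating a unit pair slightly, we see that
\begin{equation}\label{excl}
x\in D_U,\quad y\in X_U,\quad|x-y|=1\quad\Longrightarrow\quad w(x)\perp\Theta_U(y).
\end{equation}

A \emph{continuum} will mean a compact connected set with more than one point. For a continuum $K$, let $O(K)$ be the open set of those $x$ for which $K$ has points strictly inside and strictly outside $S(x)$. Then $S(x)$ meets $K$. Suppose that $K\subset X_U$ and that $\Theta_U$ has a constant value $U'$ on $K$. By~\eqref{excl},
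\begin{equation}\label{sweep}
D_U\cap O(K)\subset D_{U'},\qquad X_U\cap O(K)\subset X_{U'}.
\end{equation}
Moreover, $K$ has diameter at most $1$. Otherwise some $y\in K$ lies in $O(K)$, and a nearby $x\in D_U$ has both $v(x)\in U'$ and $w(x)\perp U'$.

By a \emph{half-shell} we mean a translate of a set $\{\rho u:u\in S^{n-1},\ u\cdot e\ge0,\ \rho\in I\}$, where $e$ is a unit vector and $I\subset(0.9,1)$ is a closed interval of positive length. For distinct $x,x'\in K$, the set $\{y:|y-x|<1<|y-x'|\}\subset O(K)$ contains a half-shell.

\medskip\noindent{\bf(iii).} {\it Let $Y\subset X_U$ be a half-shell with $d=n$, or a sphere of dimension $d\ge1$ and radius greater than $1/\sqrt2$. Then $Y$ contains a continuum on which $\Theta_U$ is constant and has dimension at least $\dim U+d$.}

This is a rank version of~\cite[Theorem~10]{KVC}; compare Lov\'asz's matroid form of Sperner's lemma~\cite{Lo}. It suffices to find a continuum in the compact set $Z=\{y\in Y:\dim\Theta_U(y)\ge\dim U+d\}$. Indeed, $\Theta_U$ is constant on it near a point of least dimension, and we can pass to a small subcontinuum.

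Suppose that $Z$ is totally disconnected. Cover it by finitely many very small open sets with disjoint closures; call this the first family. The uncovered points with $\dim\Theta_U=\dim U+d-1$ form a compact set on which $\Theta_U$ is locally constant. Its components have diameter at most $1$ by (ii). So it is covered by finitely many disjoint open sets of diameter less than $1+\varepsilon$. Continue down to dimension $\dim U+1$. We obtain a cover of $Y$ by $d$ families, each consisting of disjoint relatively open sets.

Put the origin at the center of $Y$. Choose a point $c_i$ in each set of the cover and a subordinate partition of unity $\phi_i$. Let $h(y)$ be the unit vector in the direction of $\sum\phi_i(y)c_i$. For small $\varepsilon$, the condition on the radius gives $c_i\cdot y>0$ whenever $\phi_i(y)>0$. So $h$ is defined and $h(y)\cdot y>0$.

If $Y$ is a sphere, then $h$ is homotopic to $y/|y|$, so it is onto the unit sphere of $\R^{d+1}$. But its image lies in finitely many subspaces of dimension at most $d$, a contradiction.

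If $Y$ is a half-shell, choose a continuous function $\varrho$ that is constant on each set of the first family and satisfies $|\varrho(y)-|y||<|I|/4$. The map $(h,\varrho)\colon Y\to S^{n-1}\times\R$ is joined to the embedding $(y/|y|,|y|)$ by the normalized linear homotopy. During this homotopy $\partial Y$ avoids $(e,\rho_0)$, where $\rho_0$ is the midpoint of $I$. By invariance of degree, the image of $(h,\varrho)$ contains a neighborhood of that point. But $\varrho$ takes finitely many values on the first family, and elsewhere $h$ lies in finitely many hyperplanes through the origin. So the image is nowhere dense, a contradiction.

\medskip\noindent{\bf(iv).} {\it There is a subspace $U$ with $\dim U\ge n(n+1)/2$ such that $X_U$ contains a circle of radius $\sqrt{n/(2n-2)}$.}

Apply (iii) to the zero subspace and any half-shell. We get a continuum $K_1$ with value $U_1$, where $\dim U_1\ge n$. By~\eqref{sweep}, $O(K_1)\subset X_{U_1}$. Apply (iii) to $U_1$ and a half-shell in $O(K_1)$. We get a continuum $K_2$ with value $U_2$, where $\dim U_2\ge2n$. Choose $x_2\in K_2$, and then $x_1\in K_1$ with $|x_1-x_2|=1$.

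For points $x_1,\dots,x_k$ at pairwise distance $1$, the set $\Sigma_k=S(x_1)\cap\dots\cap S(x_k)$ is a sphere of dimension $n-k$ and radius $\sqrt{(k+1)/(2k)}>1/\sqrt2$.

We claim that $\Sigma_2\subset X_{U_2}$. Choose $x_i'\in K_i\setminus\{x_1,x_2\}$ for $i=1,2$. Only $x_1$ and $x_2$ are at distance $1$ from all of $\Sigma_2$. So the points $y\in\Sigma_2$ with $|y-x_i'|\ne1$ for both $i$ are dense in $\Sigma_2$. The vectors $y-x_1$ and $y-x_2$ are independent, so a small shift of such a point $y$ gives the two numbers $|y-x_i|-1$ any signs we like. Hence $y$ lies in the closure of $O(K_1)\cap O(K_2)$, and the claim follows from~\eqref{sweep}.

Suppose that $\Sigma_k\subset X_{U_k}$ and $2\le k\le n-2$. By (iii), $\Sigma_k$ contains a continuum $K_{k+1}$ with value $U_{k+1}$, where $\dim U_{k+1}\ge\dim U_k+n-k$. Choose distinct $x_{k+1},x'\in K_{k+1}$. The only point of $\Sigma_k$ at distance $1$ from all of $\Sigma_{k+1}$ is $x_{k+1}$. So the points $y$ with $|y-x'|\ne1$ are dense in $\Sigma_{k+1}$. A small shift inside $\Sigma_k$ moves each of them into $O(K_{k+1})$. By~\eqref{sweep}, $\Sigma_{k+1}\subset X_{U_{k+1}}$.

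We arrive at the circle $\Sigma_{n-1}$ and the subspace $U=U_{n-1}$, with
$$\dim U\ge2n+\sum_{k=2}^{n-2}(n-k)=\frac{n(n+1)}2.$$

\medskip\noindent{\bf(v).} {\it The circle requires three more dimensions.}

Suppose that $N\le\dim U+2$, so that $\dim\Theta_U\ge N-1$. A unit chord of the circle subtends the angle $\gamma=\arccos(1/n)$. The number $2\cos\gamma=2/n$ is not an algebraic integer, so $\gamma/\pi$ is irrational.

The restriction of $\Theta_U$ to the circle is locally constant on a dense open subset. By Baire's theorem this subset contains an orbit $(y_j)_{j\in\mathbb Z}$ of the rotation by $\gamma$. If $x\in D_U$ is close to $y_j$, then $S(x)$ meets the circle close to $y_{j-1}$ and to $y_{j+1}$. By~\eqref{excl},
$$\Theta_U(y_{j-1})=w(x)^\perp=\Theta_U(y_{j+1}).$$
This subspace differs from $\Theta_U(y_j)$, which contains $v(x)$. So $\Theta_U(y_{2j})\ne\Theta_U(y_1)$ for all $j$. But the points $y_{2j}$ accumulate at $y_1$, near which $\Theta_U$ is constant on the circle. This contradiction gives $N\ge\dim U+3$. \qed

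\subsection{Proof of Theorem~\ref{ThExp}}

Here we use the freedom of movement analytically: since $v$ is stationary, orthogonality survives differentiation. The plan of normalizing vectors and then bounding an operator norm is that of J.~Forster~\cite{Fo}. B.~Klartag and O.~Regev~\cite{KR} used the spherical Radon transform to study orthogonal pairs between large sets.

On a sphere of radius $1/\sqrt2$, unit pairs correspond to orthogonal radii. Restrict the coloring to a typical translate of this sphere and rescale. By Fubini's theorem we get maps $v,w\colon S^{n-1}\to\R^N$ such that $v$ is stationary, $v\cdot w\ne0$ almost everywhere, and $v(x)\cdot w(y)=0$ for almost every orthogonal pair. We may assume that $|w|=1$.

\medskip\noindent{\bf(i).} {\it For every $0<\rho<1/N$ there are a set $A$ of positive measure and vector functions $v',w'$, of length $1$ on $A$ and zero elsewhere, such that $v'$ is stationary, $v'(x)\cdot w'(y)=0$ for almost every orthogonal pair, and}
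\begin{equation}\label{lower}
\iint(v'(x)\cdot w'(y))^2\,d\sigma(x)\,d\sigma(y)\ge\rho\,\sigma(A).
\end{equation}

The ratio $\sigma\{w\in U\}/\dim U$ is upper semicontinuous on nonzero subspaces $U\subset\R^N$. Let it attain its maximum $\rho_0\ge1/N$ at $U$. Put $A=\{w\in U\}$ and $r=\dim U$, and fix $\rho_1\in(\rho,\rho_0)$. If $U'\subset U$ has codimension $i\ge1$, then $\sigma\{x\in A:w\notin U'\}\ge\rho_0i$ by maximality. By compactness and Fatou's lemma, there is $\eta\in(0,1)$ such that for all such $U'$,
$$\sigma\{x\in A:\operatorname{dist}(w,U')\ge\eta\}\ge\rho_1i.$$

Consider operators $T$ on $U$ with singular values $s_1\ge\dots\ge s_r\ge1$. The last inequality gives $\sigma\{x\in A:|Tw|\ge\eta s_i\}\ge\rho_1i$. Integrating the distribution function, we get
$$\int_A\log(|Tw|/\eta)\,d\sigma\ge\rho_1\log|\det T|.$$
Hence $\int_A\log|Tw|\,d\sigma-\rho\log|\det T|$ tends to infinity with $\|T\|$, and it attains its minimum at some $T$. For a unit vector $p\in U$ and $t>0$, the operator $(1+tpp^{\top})T$ also has singular values at least $1$. Differentiating at $t=0$ gives
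$$\int_A\frac{(p\cdot Tw)^2}{|Tw|^2}\,d\sigma\ge\rho.$$

On $A$, let $w'$ and $v'$ be the unit vectors in the directions of $Tw$ and $(T^{\top})^{-1}\Pi_Uv$. The latter vector is nonzero because $v\cdot w\ne0$. These functions have all the required properties.

\medskip\noindent{\bf(ii).} {\it The left side of~\eqref{lower} is at most $\sigma(A)/\beta_n$.}

Put $P=w'w'^{\top}$ and $Q=v'v'^{\top}$. In $L^2(\sigma)$ with the Hilbert--Schmidt inner product, both have norm $\sigma(A)^{1/2}$. Let $P_k,Q_k$ be their components in the spherical harmonics of degree $k$. For $\operatorname{Re}z<n/2$ define
$$\lambda_j(z)=(-1)^j\prod_{i=0}^{j-1}\frac{z+2i}{n-z+2i},\qquad
\Phi(z)=\sum_{j\ge0}\lambda_j(z)\langle P_{2j},Q_{2j}\rangle.$$
The numbers $\lambda_j(z)$ are the classical multipliers of the normalized kernel $|x\cdot y|^{-z}$; see~\cite{Ru}. Each factor has modulus at most $1$ in this half-plane. So $\Phi$ is holomorphic there, and $|\Phi|\le\sigma(A)$. Since $\lambda_j(0)=0$ for $j\ge1$, the value $\Phi(0)=\langle P_0,Q_0\rangle$ is the left side of~\eqref{lower}.

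Let $M(x)$ be the average of $P$ over the great subsphere orthogonal to $x$. By the Funk--Hecke formula, this averaging kills odd harmonics and multiplies those of degree $2j$ by $\lambda_j(1)=O(j^{-(n-2)/2})$. Hence $M\in H^{(n-2)/2}(S^{n-1})$. By orthogonality, $Mv'=0$. Differentiate this identity repeatedly in local coordinates. Since $v'$ is stationary, every derivative of $M$ of order at most $(n-2)/2$ annihilates $v'$. In particular, for the spherical Laplacian $\Delta$,
\begin{equation}\label{lap}
\langle\Delta^iM,Q\rangle=0\qquad(0\le2i\le(n-2)/2).
\end{equation}

The definition of $\lambda_j$ gives
$$\lambda_j(z+2)=\left(1+\frac{2j(2j+n-2)}{z(n-z-2)}\right)\lambda_j(z),$$
and $2j(2j+n-2)$ is the eigenvalue of $-\Delta$ in degree $2j$. So for $l=2i+1<n/2$ we have $\Phi(l)=\langle p_i(\Delta)M,Q\rangle$, where $p_i$ is a polynomial of degree $i$. By~\eqref{lap}, $\Phi$ vanishes at every odd $l$ with $1\le l<n/2$.

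Divide $\Phi$ by the Blaschke factors $(z-l)/(n-l-z)$, which have modulus $1$ on the line $\operatorname{Re}z=n/2$. By Schwarz's lemma the quotient is still bounded by $\sigma(A)$. Evaluating at $z=0$ proves (ii).

\medskip
By (i) and (ii), $\rho\le1/\beta_n$ for every $\rho<1/N$. Hence $N\ge\beta_n$.

It remains to estimate $\beta_n$. For $n=2k+1$, its numerator is the product of the even numbers in $(k,2k]$, and its denominator is the product of the odd numbers in $[1,k]$. Multiplying both by the product of the even numbers in $[1,k]$, we get $\beta_{2k+1}=2^kk!/k!=2^k$. Comparing factors gives $\beta_{2k+2}\ge\beta_{2k+1}$. \qed

\section{Conclusion and questions for further research}

For $n\ge3$, the Beckman--Quarles theorem holds for all targets of dimension at most $n(n+1)/2$, and the first dimension in which it fails is exponential in $n$. We have not determined the base of the exponent, nor any exact value of $m_0(n)$.

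The proof of Theorem~\ref{ThExp} uses a single sphere of radius $1/\sqrt2$. This sphere can be covered by $(\sqrt2+o(1))^n$ caps of diameter less than $1$, so a better base must come from a different part of the space. For ordinary colorings, Davies~\cite{Da} obtained the lower bound $(2+o(1))^n$. Does it hold for linear colorings?

The upper bound in~\eqref{old} uses only maps onto a simplex. Is $m_0(n)=\chi(\R^n)-1$? Already for $n=3$ it would be interesting to find a non-isometric map into $\R^{13}$ that preserves unit distance.

Finally, our proof gives no explicit finite obstruction. By compactness, for $m<m_0(n)$ and any $R$ there is a finite unit distance graph in $\R^n$ that has no unit-distance preserving map into a ball of radius $R$ in $\R^m$. How small can it be for $n=3$ and $m=4$?

\end{document}
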